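\documentclass[conference]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,cmll}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewenvironment{proof}{\begin{IEEEproof}}{\end{IEEEproof}}

\newcommand\Rel{\mathbf{Rel}}
\newcommand\Nuts{\mathbf{Nuts}}
\newcommand\LL{\mathsf{LL}}
\newcommand\muLL{\mu\mathsf{LL}}
\newcommand\cL{\mathcal L}
\newcommand\cV{\mathcal V}
\newcommand\cT{\mathcal T}
\newcommand\Mfin{\mathcal M_{\mathrm{fin}}}
\newcommand\Id{\mathsf{Id}}
\newcommand\dig{\mathsf{dig}}
\newcommand\ev{\mathsf{ev}}
\newcommand\inn{\mathsf{in}}
\newcommand\fold{\mathsf{fold}}
\newcommand\lto{\multimap}

\begin{document}
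\title{Totality models of Linear Logic with fixed points of all strong
functors and second-order quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ehrhard and Jafarrahmani interpret $\muLL$, Linear Logic with least
and greatest fixed points, in the category of non-uniform totality
spaces. They use strong functors which are assumed to lie over strict
and continuous functors on sets and relations. We remove these
assumptions. Up to isomorphism, every strong functor on that category
lies over an analytic functor, and the class of \emph{all} strong
functors is a model of $\muLL$. We then extend this model to
second-order classical Linear Logic, keeping the same closed types and
the same morphisms between them. In the extension, the impredicative
encodings of $\mu$ and $\nu$ are initial algebras and final
coalgebras. They have exactly the points and the total sets of the
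primitive fixed points, however fixed points and quantifiers are
nested.
\end{abstract}

\section{Introduction}

Data-types can be added to Linear Logic ($\LL$,~\cite{Girard87}) in two
ways. One can take least and greatest fixed points of formulas as
primitive, as in Baelde's work~\cite{Baelde12}. One can also use
second-order quantifiers and represent $\mu\zeta\,F$ and $\nu\zeta\,F$
by
\begin{equation}\label{eq:enc}
\forall\zeta\,(\oc(F\lto\zeta)\lto\zeta)
\quad\text{and}\quad
\exists\zeta\,(\oc(\zeta\lto F)\otimes\zeta).
\end{equation}
The encodings provide iteration and coiteration. In a general model,
however, they are only weakly initial and weakly final, and they may
contain elements which represent no data.

Ehrhard and Jafarrahmani~\cite{EJ21} follow the first route. A model
of their system $\muLL$ is a Seely category together with a class of
strong functors closed under the connectives and under fixed points.
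Their main theorem provides such a class on the category $\Nuts$ of
\emph{non-uniform totality spaces} (NUTS), where $\mu$ and $\nu$ are
distinguished. Its members, called VNUTS, satisfy three conditions
besides being strong. They lie over functors on the category $\Rel$ of
sets and relations, so that the web of $F(X)$ depends only on the web
of $X$. These underlying functors preserve directed unions of
relations, and they preserve inclusions of sets. A remark
in~\cite{EJ21} stresses that the proof relies on these conditions, and
leaves for later a description of VNUTS among strong functors.

We show first that the three conditions are automatic, up to
isomorphism. A strength gives a power series expansion of the action
of a functor on morphisms. The multilinear coefficients of this
expansion form a species in the sense of Joyal, from which the webs,
the action on morphisms and the strength can all be recovered
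(Theorem~\ref{th:normal}). Hence $\Nuts$ is a model of $\muLL$ with the
largest class that the definition allows, that of all strong functors
(Theorem~\ref{th:all}).

This normal form also makes it possible to quantify over the proper
class of all NUTS: strong functors of mixed variance have ends, whose
points are families of axiom links. Ends are not yet the right
quantifiers. Dinatural transformations do not compose in $\Nuts$, and
the end corresponding to~\eqref{eq:enc} is in general larger than
$\mu\zeta\,F$. Both defects come from cycles of links.

We eliminate these cycles by equipping open types with a monotone
\emph{sign function} with values in $\{-1,0,1\}$. Every strong functor
admits one. On a closed type it is necessarily zero, so that closed
types are still just NUTS. Dinatural transformations which do not
decrease signs compose, and they form a model of second-order $\LL$ in
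which~\eqref{eq:enc} gives exactly the fixed points of~\cite{EJ21}
(Theorems~\ref{th:church} and~\ref{th:main}).

\paragraph{Outcome}
The two approaches to data-types agree in $\Nuts$. The interpretation
of $\muLL$ formulas given in~\cite{EJ21} factors, up to isomorphism,
through their second-order translation. The denotational normalization
argument of that paper extends to polymorphic proofs, including those
which use fixed points of quantified formulas.

\paragraph{Related work}
The main theorem of~\cite{EJ21} has been generalized to focused
orthogonality categories by Fiore, Galal and
Jafarrahmani~\cite{FGJ23}, and to total categories of poset-valued
functors by De~Lacroix, Chichery and Santocanale~\cite{DCS23}. Their
fixed point theorems concern functors which are given as liftings of
functors on a base category. Theorem~\ref{th:normal} supplies such a
lifting for every strong functor when the base is $\Rel$ with its
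multiset exponential. In another direction, the model has been extended
to non-wellfounded proofs~\cite{EJS25}.

Analytic functors are due to Joyal~\cite{Joyal86}. Our extraction of a
species is a Boolean analogue of the classical linearization of
polynomial functors on vector spaces~\cite{Macdonald80}.

Girard's variable types~\cite{Girard86} interpret second-order
quantifiers, with totality, in coherence spaces. Our selection of
correct links is analogous to his selection of self-coherent normal
forms. In $\Rel$, his uniform families fail to compose;
see~\cite{Bac01} and the account in~\cite{Nguyen19}. Quantifiers as
ends relative to a composable class of dinatural transformations come
from~\cite{BFSS90}; see also~\cite{Pistone18}. The role of acyclicity in
composition goes back to~\cite{EK66,Blute93}, and dinatural relations
between multiplicative formulas were described by Tan~\cite{Tan97}.
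Sets valued in a three-element chain are an instance of~\cite{SdP04},
and detecting cycles by such values is in the spirit of Retor\'e's
criterion~\cite{Retore97}.

Exact encodings of fixed points are known in other linear models. The
closest precedent is Hasegawa's model of linear
parametricity~\cite{Hasegawa01}, built on twiners, an extension of
analytic functors. Another is the development of Plotkin's ideas
in~\cite{BMP06}. Both are designed to solve recursive equations of
mixed variance, as needed for general recursion. Here the closed types
are the objects of $\Nuts$, proofs denote total sets, and $\mu$ and
$\nu$ remain distinct.

\paragraph{Notations}
A single letter may stand for a tuple of objects or morphisms, to
which operations are applied componentwise. A $k$-tuple of sets is
viewed as a set whose elements have one of $k$ \emph{sorts}, and
functions and relations between such tuples respect sorts. We identify
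functions with their graphs. We write $t^\circ$ for the converse of a
relation $t$, and $t\cdot u$ for the image of a set $u$. Composition is
juxtaposition, and an object also denotes its identity. As
in~\cite{EJ21}, we use collections of functors on large categories; one
may fix a universe for this purpose. The longer verifications are
collected in an Appendix.

\section{Categorical models of $\LL$}

\subsection{Seely categories and strong functors}

A \emph{Seely category}~\cite{Mellies09} is a $*$-autonomous category
$\cL$ with finite products $(\with,\top)$, a comonad $\oc$ with
comultiplication $\dig$, and coherent natural isos
$\mathsf m^0:1\to\oc\top$ and
$\mathsf m^2:\oc Z'\otimes\oc Z\to\oc(Z'\with Z)$. We leave
associativity and unit isos implicit.

\begin{definition}[\cite{EJ21}]
A \emph{strong functor} of arity $k$ is a functor $F:\cL^k\to\cL$ with
a natural transformation
$\theta_{Z,X}:\oc Z\otimes F(X)\to F(\oc Z\otimes X)$ such that
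\begin{align}
\theta_{\top}\,(\mathsf m^0\otimes FX)&=F(\mathsf m^0\otimes X),
  \tag{S1}\\
\theta_{Z'\with Z}\,(\mathsf m^2\otimes FX)
  &=F(\mathsf m^2\otimes X)\,\theta_{Z'}\,(\oc Z'\otimes\theta_Z),
  \tag{S2}\\
\theta_{\oc Z}\,(\dig\otimes FX)&=F(\dig\otimes X)\,\theta_Z.
  \tag{S3}
\end{align}
A natural transformation is \emph{strong} if it commutes with the
strengths.
\end{definition}

Projections, constants, $\otimes$, $\with$ and $\oc$ are strong. Strong
functors are closed under composition and under the De~Morgan dual
$F^*(X)=F(X^\perp)^\perp$~\cite{EJ21}.

\subsection{Models of $\muLL$}

\begin{definition}[\cite{EJ21}]\label{def:mu}
A \emph{Seely model of $\muLL$} is a Seely category $\cL$ with classes
$\cL_k$ of $k$-ary strong functors, subject to two conditions.
\begin{enumerate}
\item $\cL_0$ is the class of all objects. The classes contain the
projections, $\otimes$, $\with$ and $\oc$, and are closed under
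composition and De~Morgan duality.
\item If $F\in\cL_{k+1}$, then each $F(Y,-)$ has a final coalgebra
$\nu F(Y)$. The functor $\nu F$, with the unique strength making the
coalgebra structure strong, belongs to $\cL_k$.
\end{enumerate}
\end{definition}

In~\cite{EJ21} the structure isos of final coalgebras are provisionally
taken to be identities. We drop this convention, which is not invariant
under isomorphism of functors.

\subsection{Second-order models}

We use the strict form of the usual indexed notion of
model~\cite{Seely90}.

\begin{definition}\label{def:second}
A \emph{second-order Seely model} consists of Seely categories $\cV_n$
for $n\in\mathbb N$, with the following structure.
\begin{enumerate}
\item There are objects $\xi_1,\dots,\xi_n$ of $\cV_n$ and, for each
$n$-tuple $A$ of objects of $\cV_m$, a functor $(-)[A]:\cV_n\to\cV_m$
preserving the Seely structure strictly. They satisfy $\xi_i[A]=A_i$,
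$(-)[\xi]=\Id$ and $(-)[A][A']=(-)[A[A']]$.
\item The weakening functor $(-)[\xi_1,\dots,\xi_n]:\cV_n\to\cV_{n+1}$
has a right adjoint $\forall$. One has
$(\forall B)[A]=\forall(B[A,\xi_{m+1}])$, and substitution preserves
the counits.
\end{enumerate}
One sets $\exists B=(\forall B^\perp)^\perp$.
\end{definition}

\section{Sets and relations}

\subsection{Seely categories over $\Rel$}

In $\Rel$, both $\otimes$ and $\lto$ are the product of sets, $\with$ is
the disjoint union, $E^\perp=E$ and $t^\perp=t^\circ$. The set
$\oc E=\Mfin(E)$ consists of the finite multisets $[a_i]_{i\in I}$ over
$E$. The relation $\oc t$ relates $[a_i]_i$ to $[b_i]_i$ when all
$(a_i,b_i)$ are in $t$, and $\dig$ relates $\sum_i m_i$ to $[m_i]_i$.

A Seely category is \emph{over $\Rel$} if it comes with a faithful
functor $X\mapsto|X|$ to $\Rel$ which preserves the Seely structure
strictly and has every finite set in its image. We call $|X|$ the
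\emph{web} of $X$ and regard morphisms as relations.

\subsection{Analytic functors on $\Rel$}

A $k$-sorted \emph{species} is a set-valued functor $S$ on finite
$k$-sorted sets and bijections. The elements of $I$ are the
\emph{ports} of a structure $s\in S(I)$. For a $k$-sorted set $E$, let
$\widehat S(E)$ be the set of classes $[s,e]$, where $s\in S(I)$ and
$e:I\to E$ is a \emph{labelling}, under the identifications
$[s,e\sigma]=[S(\sigma)s,e]$ for bijections $\sigma$. For a relation
$t$ we set
\begin{equation}\label{eq:action}
\widehat S(t)=\{([s,e],[s,e'])\mid\forall i\ (e_i,e'_i)\in t\}.
\end{equation}
A pair in $\widehat S(t)$ can be written in this way starting from any
representative of either component. It follows that $\widehat S$ is a
functor $\Rel^k\to\Rel$. It preserves converses, functions, inclusions
of sets and directed unions of relations.

A functor naturally isomorphic to some $\widehat S$ is \emph{analytic},
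and we say that $S$ \emph{presents} it. Every relation has the form
$gf^\circ$ for functions $f,g$. Hence a family of bijections between
analytic functors is natural as soon as it is natural for functions.

\begin{lemma}\label{lem:canonical}
The following relations, where $m_i\in\oc Z$, are a strength for
$\widehat S$, called \emph{canonical}:
\begin{equation}\label{eq:strength}
\theta_{Z,E}=\Bigl\{\Bigl(\bigl(\textstyle\sum_i m_i,[s,e]\bigr),
[s,(m_i,e_i)_i]\Bigr)\Bigr\}.
\end{equation}
\end{lemma}
\begin{proof}
Naturality in $E$ and (S1) are immediate. In (S2), both sides
distribute two multisets over the ports of $s$ in all possible ways.
If $g$ is $\oc t$ or $\dig$, then $(m,\sum_in_i)\in g$ iff
$m=\sum_im_i$ for some $m_i$ with $(m_i,n_i)\in g$. This gives
naturality in $Z$ and (S3).
\end{proof}

The converse holds in every Seely category over $\Rel$.

\begin{theorem}\label{th:normal}
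Let $(F,\theta)$ be a strong functor on a Seely category over $\Rel$.
There are a species $S$ and bijections
$\kappa_X:\widehat S(|X|)\to|F(X)|$ under which $F(t)$ becomes
$\widehat S(t)$ for every morphism $t$, and $\theta$ becomes the
canonical strength.
\end{theorem}

In particular, the analytic functors on $\Rel$ are exactly those which
admit a strength. They are therefore closed under composition.

\subsection{Wedges and links}

Let $H$ be analytic of arity $2n$, presented by $S$. We write its
arguments as $H(E;E')$, and call the first group and the corresponding
ports \emph{negative}, the others \emph{positive}. A \emph{wedge} of $H$
is a family $u_E\subseteq H(E;E)$, indexed by all $n$-sorted sets, such
that
\begin{equation}\label{eq:wedge}
H(E;t)\cdot u_E=H(t^\circ;E')\cdot u_{E'}
\end{equation}
for every relation $t$ from $E$ to $E'$. The relations
satisfying~\eqref{eq:wedge} are closed under composition, so the
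condition can be checked one sort at a time. Unions of wedges are
wedges. The \emph{link} of a structure $s\in S(I;I)$ is the family
\[
\ell(s)_E=\{[s,e,e]\mid e:I\to E\}.
\]
Thus a link is given by a structure and a sort-preserving matching of
its negative ports with its positive ports. It consists of all the
labellings which agree on matched ports.

\begin{lemma}\label{lem:links}
The links are exactly the minimal non-empty wedges, and every wedge is
the union of a unique set of links. Moreover $\ell(s)=\ell(s')$ iff
$s'=S(\sigma;\sigma)s$ for a bijection $\sigma$, and a link is
determined by its component at $(\mathbb N,\dots,\mathbb N)$.
\end{lemma}

We code a link by that component. The links of $H$ then form a set
which does not depend on the presentation.

\begin{corollary}\label{cor:nat}
Natural transformations between analytic functors on $\Rel$ commute
with the canonical strengths.
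\end{corollary}
\begin{proof}
A natural transformation $\widehat S\to\widehat{S'}$ is a wedge of
$\widehat S(E)\times\widehat{S'}(E')$. So it is a union of families
$\{([s,e],[s',e])\mid e:I\to E\}$, with $s\in S(I)$ and $s'\in S'(I)$.
For such a family, both composites with~\eqref{eq:strength} relate
$(\sum_im_i,[s,e])$ to $[s',(m_i,e_i)_i]$.
\end{proof}

\subsection{Fixed points of analytic functors}\label{sec:trees}

Let $F$ be analytic of arity $k+1$, presented by $S$. On sets and
functions, $F(D,-)$ is finitary, so it has an initial algebra
$\inn:F(D,M(D))\to M(D)$, and $\inn$ is a bijection.

A \emph{tree} over $D$ is a finite rooted tree in which each node $i$,
with set of children $N_i$, carries a structure $s_i\in S(K_i,N_i)$ and
a labelling $d_i:K_i\to D$. Nodes have \emph{values}
\[
\tau_i=\inn[s_i,d_i,(\tau_j)_{j\in N_i}]\in M(D),
\]
and the value of a tree is that of its root.

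\begin{lemma}\label{lem:trees}
Each element of $M(D)$ is the value of a tree, unique up to
isomorphism. The functor $M$ is analytic, $\inn$ is natural, and
$(M(D),\inn)$ is also initial in $\Rel$. The morphism $\fold_a$ to an
algebra $a\in\Rel(F(D,E),E)$ relates the value of a tree to $c$ iff the
nodes have a labelling $e$ in $E$, with $c$ at the root, such that
\begin{equation}\label{eq:run}
([s_i,d_i,e|_{N_i}],e_i)\in a\quad\text{for every node }i.
\end{equation}
\end{lemma}
\begin{proof}
The values of trees form a subalgebra, hence exhaust $M(D)$. If two
trees have the same value, injectivity of $\inn$ gives an isomorphism
of their labelled root structures which matches children of equal
value. By induction on height, the trees are isomorphic. So $M$ is
presented by the species of trees, with ports $\coprod_iK_i$. The
bijection $\inn$ is natural for functions, hence natural.

By~\eqref{eq:action}, the equation $h\,\inn=a\,F(D,h)$ says that
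$(\inn[s,d,\tau],c)\in h$ iff $([s,d,e],c)\in a$ for some $e$ with all
$(\tau_j,e_j)\in h$. By recursion on height it has exactly one
solution, the one stated.
\end{proof}

\section{Non-uniform totality spaces}

\subsection{Basic definitions}

We recall the following from~\cite{EJ21}. A NUTS $X$ is a set $|X|$
with an upwards closed family $\cT(X)$ of subsets, called \emph{total}.
The morphisms $X\to Y$ of $\Nuts$, called total relations, are the
relations $t$ such that $t\cdot u\in\cT(Y)$ for all $u\in\cT(X)$. The
isos are the bijections which preserve and reflect totality.

The category $\Nuts$ is a Seely category over $\Rel$. A set is total in
$X^\perp$ iff it meets every total set of $X$. The total sets of
$X\otimes Y$ and of $\oc X$ are the supersets of $u\times v$ and of
$\Mfin(u)$ respectively, for total $u$ and $v$.

We write $\mathsf p(E)$ for the NUTS with web $E$ in which all subsets
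are total. Every relation into $\mathsf p(E)$ is total.

\subsection{A model of $\muLL$ based on all strong functors}

A functor $F:\Nuts^k\to\Nuts$ is \emph{analytic} if there is an analytic
functor on $\Rel$, again written $F$, which satisfies $|F(X)|=F(|X|)$
and has the same action on total relations.

\begin{proposition}\label{prop:nuts}
An analytic functor on $\Nuts$ has exactly one strength, the canonical
one, and natural transformations between such functors are strong.
Every strong functor on $\Nuts$ is strongly isomorphic to an analytic
functor which is a VNUTS.
\end{proposition}
\begin{proof}
For $u\in\cT(Z)$, the relation
\[
r=\{(a,(m,a))\mid a\in|X|,\ m\in\Mfin(u)\}
\]
is total from $X$ to $\oc Z\otimes X$. The canonical strength maps
$\Mfin(u)\times w$ to $F(r)\cdot w$, so it is total. Its axioms hold
because they hold in $\Rel$.

Let $\alpha$ be natural between analytic functors. Naturality along the
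identity relation $X\to\mathsf p(|X|)$ gives
$\alpha_X=\alpha_{\mathsf p(|X|)}$. The family $\alpha_{\mathsf p(E)}$ is
natural for all relations, so $\alpha$ is strong by
Corollary~\ref{cor:nat}.

Given a strong $(F,\theta)$, transport $\cT(F(X))$ along the bijection
$\kappa_X$ of Theorem~\ref{th:normal}. We obtain a strongly isomorphic
functor lying over $\widehat S$, with the canonical strength. It is a
VNUTS because $\widehat S$ preserves inclusions and directed unions. If
$F$ was already analytic, $\kappa$ carries the canonical strength both
to $\theta$ and to the canonical strength of $F$. These are therefore
equal.
\end{proof}

\begin{theorem}\label{th:all}
With the classes of all strong functors, $\Nuts$ is a Seely model of
$\muLL$.
\end{theorem}
\begin{proof}
Only the second condition of Definition~\ref{def:mu} needs proof, and
by Proposition~\ref{prop:nuts} we may assume that $F$ is analytic. Let
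$\mu F(Y)$ have web $M(|Y|)$. Declare $u$ total when
$\fold_a\cdot u\in\cT(X)$ for all $X$ and all $a\in\Nuts(F(Y,X),X)$.
Then these $\fold_a$ are total, and a relation into $\mu F(Y)$ is total
iff its composites with them are.

Since $\fold_a\,\inn=a\,F(Y,\fold_a)$, the relation $\inn$ is total. So
$(\mu F(Y),\inn)$ is initial by Lemma~\ref{lem:trees}. For a total
$t:Y\to Y'$, the relation $M(t)$ is the fold of the total algebra
$\inn\,F(t,\mu F(Y'))$, hence total. Thus $\mu F$ is analytic.

By duality, $\nu F=(\mu F^*)^*$ is analytic and gives the final
coalgebras. By Proposition~\ref{prop:nuts}, it has a strength for which
the coalgebra structure is strong.
\end{proof}

\begin{remark}
Some assumption on $F$ is needed. The functor which sends $X$ to
$\mathsf p(\mathcal P(|X|))$, and $t$ to the function $u\mapsto t\cdot u$,
has no fixed point by Cantor's theorem.
\end{remark}

\subsection{Ends}

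Let $F$ be an analytic functor on $\Nuts$ of arity $k+2$, presented by
$S$. Let $L(D)$ be the set of links of $F(D,-,-)$. They have the form
\[
\ell(s,d)_E=\{[s,d,e,e]\mid e:I\to E\},
\]
where $s\in S(K,I,I)$ and $d:K\to D$. By Lemma~\ref{lem:links},
$\ell(s,d)=\ell(s',d')$ iff there are bijections $\rho,\sigma$ with
$s'=S(\rho,\sigma,\sigma)s$ and $d=d'\rho$. Hence $L$ is an analytic
functor on $\Rel$: its structures on $K$ are the $s\in S(K,I,I)$, up to
simultaneous renaming of the two copies of $I$. We define
\[
\varepsilon_E=\{(\ell,a)\mid a\in\ell_E\}\in\Rel(L(D),F(D,E,E)).
\]
These relations are jointly monic by Lemma~\ref{lem:links}. They are
natural in $D$, since both $\varepsilon_E\,L(t)$ and
$F(t,E,E)\,\varepsilon_E$ relate $\ell(s,d)$ to the $[s,d',e,e]$ with all
$(d_i,d'_i)\in t$.

Let $(\int F)(Y)$ have web $L(|Y|)$, a set $u$ being total when
\begin{equation}\label{eq:total}
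\varepsilon_{|X|}\cdot u\in\cT(F(Y,X^\perp,X))
\quad\text{for every NUTS }X.
\end{equation}

\begin{proposition}\label{prop:end}
The functor $\int F$ is analytic, and $(\int F)(Y)$ is the end in
$\Nuts$ of $F(Y,X^\perp,X)$ over all $X$.
\end{proposition}
\begin{proof}
Naturality of $\varepsilon$ shows that $L$ preserves total relations.
The $\varepsilon_{|X|}$ are total, and dinatural because links are
wedges. Let $\alpha_X:Z\to F(Y,X^\perp,X)$ be dinatural. The identity
relation $X\to\mathsf p(|X|)$ shows that $\alpha_X$ depends only on
$|X|$. The relations $\mathsf p(E)\to\mathsf p(E')$ then show that each
$\alpha\cdot\{z\}$ is a wedge. By Lemma~\ref{lem:links}, $\alpha$ factors
through $\varepsilon$ by a unique relation, which is total
by~\eqref{eq:total}.
\end{proof}

\begin{remark}
Dinatural transformations do not compose in $\Nuts$. The end of
$X^\perp\otimes X$ has one point. Its projection, followed by the
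evaluation $X^\perp\otimes X\to\bot$, is empty exactly when $|X|$ is
empty. But a dinatural family between constant functors on $\Nuts$ is
constant.
\end{remark}

\subsection{Signed functors}

Let $\Sigma=\{-1<0<1\}$. Put $x\otimes y=-1$ if $x$ or $y$ is $-1$, and
$x\otimes y=\max(x,y)$ otherwise. This is an ordered commutative monoid
with unit $0$. The sign $x\lto y=-(x\otimes-y)$ is $-1$ if $x>y$, is $0$
if $x=y=0$, and is $1$ otherwise. In particular $x\le y$ iff
$x\otimes-y\le0$, and therefore
\begin{equation}\label{eq:res}
x\otimes y\le z\iff x\le y\lto z.
\end{equation}

\begin{definition}
A \emph{signed functor} is an analytic functor $F$ on $\Nuts$ with a
function $\omega_F:F(\Sigma,\dots,\Sigma)\to\Sigma$ such that, for each
structure $s$ with ports $I$, the map
\[
\omega_s:\Sigma^I\to\Sigma,\qquad\omega_s(x)=\omega_F[s,x]
\]
is monotone and vanishes exactly at $x=0$.
\end{definition}

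The conditions do not depend on the presentation. They say that
$\omega_F$ is monotone along the relation $F(\le)$, and that its zero
set is the image of $F(\{0\},\dots,\{0\})$. Every analytic functor can
be signed, for instance by $\omega_s(x)=\bigotimes_ix_i$. In arity $0$
the only choice is $\omega_F=0$.

Signs $v:E\to\Sigma$ on the arguments induce signs $v_F=\omega_F\,F(v)$
on $F(E)$, and $v_F=0$ when $v=0$. A relation between sets with signs
is \emph{increasing} if, for each of its pairs $(a,b)$, the sign of $a$
is at most that of $b$. By monotonicity, $F$ preserves increasing
relations.

We sign the projections by the identity, $\otimes$ by
$(x,y)\mapsto x\otimes y$, $\with$ by $(i,x)\mapsto x$, and $\oc$ by
$[x_i]_i\mapsto\bigotimes_ix_i$. A composite $F\circ G$, where $G$ is a
tuple, is signed by $\omega_F\,F(\omega_G)$. The dual $F^*$ has the same
web functor as $F$ and is signed by $[s,x]\mapsto-\omega_s(-x)$. Both
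conditions are immediate in each case.

\subsubsection{Fixed points}
Let $F$ be signed, of arity $k+1$. Given a tree over $\Sigma$ with
labellings $w_i$, put $y_i=\omega_{s_i}(w_i,y|_{N_i})$ recursively, and
give its value the sign of the root. By induction on height this makes
$\mu F$ a signed functor, and $\inn$ preserves signs. We sign
$\nu F=(\mu F^*)^*$ by duality.

\subsubsection{Quantifiers}
Let $F$ be signed, of arity $k+2$, and let $v$ be signs on $D$. The
\emph{sign of a link} $\ell\in L(D)$ is the least value of
$(v,-\Id,\Id)_F$ on $\ell_\Sigma$. For $\ell=\ell(s,d)$ it is
$\omega'_s(vd)$, where
\[
\omega'_s(w)=\min_{x\in\Sigma^I}\omega_s(w,-x,x).
\]
Note that $\omega'_s(0)\le0$. The link is \emph{correct} if its sign for
$v=0$ is $0$, that is, if $\omega'_s(0)=0$.

Let $\forall F$ be the restriction of $\int F$ to correct links, with
totality~\eqref{eq:total} and signs $\omega'$. Correctness depends only
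on $s$, so $\forall F$ is analytic and $\varepsilon$ remains natural.
Each $\omega'_s$ is monotone. It can vanish only at $0$, since this is
true of $\omega_s$, and for a correct link it does vanish there. Hence
$\forall F$ is a signed functor.

Exchanging the last two arguments of $F$ does not affect $\forall F$, as
one sees by replacing $x$ with $-x$ and $X$ with $X^\perp$. We write
$\forall X\,F(Y,X^\perp,X)$ for $(\forall F)(Y)$, and use the same
notation for $\exists F=(\forall F^*)^*$.

\begin{theorem}\label{th:church}
Let $F,G$ be signed functors of arity $k+1$. There are sign-preserving
isos of $\Nuts$, natural in $Y$,
\begin{align*}
\forall X\,\bigl(\oc(F(Y,X)\lto X)\lto G(Y,X)\bigr)
 &\cong G(Y,\mu F(Y)),\\
\exists X\,\bigl(\oc(X\lto F(Y,X))\otimes G(Y,X)\bigr)
 &\cong G(Y,\nu F(Y)).
\end{align*}
\end{theorem}
\begin{proof}
The second iso is the dual of the first one for $F^*$ and $G^*$. The
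left side of the first one is $\forall H$, where
\[
H(Y,X^-,X^+)=\wn(F(Y,X^+)\otimes X^-)\parr G(Y,X^+).
\]
Let $S$ and $S'$ present $F$ and $G$, and let $D=|Y|$.

\emph{Links.}
A point of $H$ consists of a multiset and a point of $G$. Each entry
of the multiset has exactly one port for $X^-$. So a link is given by
the following data:
\begin{itemize}
\item a finite set $N$ of \emph{nodes}, partitioned into possibly empty
sets $N_i$ for $i\in N\sqcup\{*\}$;
\item structures $s_i\in S(K_i,N_i)$ for $i\in N$, and
$s_*\in S'(K_*,N_*)$;
\item labellings $d_i:K_i\to D$ for $i\in N\sqcup\{*\}$.
\end{itemize}
Its component at $E$ consists of the points
\begin{equation}\label{eq:churchlink}
\Bigl(\bigl[([s_i,d_i,e|_{N_i}],e_i)\bigr]_{i\in N},\
[s_*,d_*,e|_{N_*}]\Bigr)
\end{equation}
for $e:N\to E$. Call the elements of $N_i$ the children of $i$. Every
node has exactly one parent. Thus, if all nodes are reachable from $*$,
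they form a \emph{forest}: a family of trees with roots $N_*$.

Fix signs $w_i$ on the sets $K_i$. For $x\in\Sigma^N$, put
\begin{gather*}
f_i(x)=\omega_{s_i}(w_i,x|_{N_i}),\qquad
g(x)=\omega_{s_*}(w_*,x|_{N_*}),\\
P(x)=\textstyle\bigotimes_{i\in N}(f_i(x)\lto x_i).
\end{gather*}
The sign of the link is $\min_x(P(x)\lto g(x))$.

\emph{Correct links are forests.}
Suppose that some node is not reachable. Take $w=0$, and let $x$ be $0$
on reachable nodes and $1$ on the others. The factor of $P(x)$ at a
reachable node is $0\lto0=0$. At any other node it is $f_i(x)\lto1=1$.
So $P(x)=1$ and $g(x)=0$, and the link has sign $-1$.

\emph{The sign of a forest.}
Define $y_i=f_i(y)$ recursively from the leaves. We claim that the link
has sign $g(y)$. Since $P(y)\ge0$, its sign is at most $g(y)$.
By~\eqref{eq:res}, it remains to prove
\[
g(y)\otimes P(x)\le g(x)\quad\text{for all }x.
\]
This is trivial unless $g(y)\ge0$, $P(x)\ge0$ and $g(x)\le0$. In that
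case $f_i(x)\le x_i$ for all $i$, so $y\le x$ by induction from the
leaves. Hence $g(y)=g(x)=0$. Descending from $*$, the equation $g(y)=0$
forces $w=0$ and $y=0$. The equation $g(x)=0$ forces $x=0$ on $N_*$.
Whenever $x_i=0$, we have $0=f_i(y)\le f_i(x)\le x_i=0$, so $x=0$ on
$N_i$. Thus $x=0$ and $P(x)=0$, which proves the claim. Taking $w=0$
shows that every forest is correct.

\emph{The bijection.}
Using the values $\tau_j$ of Section~\ref{sec:trees}, associate with a
forest the point
\[
\beta=[s_*,d_*,(\tau_j)_{j\in N_*}]\in G(D,M(D)).
\]
Let $\ell$ be its link and let $a\in\Rel(F(D,E),E)$. Comparing
\eqref{eq:churchlink} with~\eqref{eq:run} gives
\begin{equation}\label{eq:apply}
\ell_E\cdot\Mfin(a)=G(D,\fold_a)\cdot\{\beta\}.
\end{equation}
For $a=\inn$ the right side is $\{\beta\}$, so $\beta=\beta(\ell)$
depends only on $\ell$. By Lemma~\ref{lem:trees}, every point of
$G(D,M(D))$ comes from a forest which is unique up to isomorphism.
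Isomorphic forests have the same link, so $\beta$ is a bijection. It
commutes with relabelling in $D$, hence is natural. It preserves signs
because $\beta(\ell)$ has sign $g(y)$.

\emph{Totality.}
By~\eqref{eq:total} and~\eqref{eq:apply}, a set $u$ of correct links is
total iff
\[
G(Y,\fold_a)\cdot\beta(u)\in\cT(G(Y,X))
\]
for all $X$ and all $a\in\Nuts(F(Y,X),X)$. This holds if $\beta(u)$ is
total in $G(Y,\mu F(Y))$, because $\fold_a$ is total. For the converse,
take $X=\mu F(Y)$ and $a=\inn$.
\end{proof}

\subsection{A second-order model of $\muLL$}

A \emph{type} in $n$ variables is a signed functor $A$ of arity $2n$.
Its value at an $n$-tuple $X$ of NUTS is $A(X^\perp;X)$. Given signs $v$
on $E$, we equip $A(E;E)$ with the signs $(-v;v)_A$.

Units, $\otimes$, $\with$ and $\oc$ act on types by composition.
Variables, negation and substitution are defined by
\begin{gather*}
\xi_i(X;Y)=Y_i,\qquad A^\perp(X;Y)=A^*(Y;X),\\
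B[A]=B\circ(A^\perp;A).
\end{gather*}
Thus negation dualizes values and reverses signs. The type
$A\lto B=(A\otimes B^\perp)^\perp$ has web functor
$(E;E')\mapsto A(E';E)\times B(E;E')$.

A family $\alpha_E\in\Rel(A(E;E),B(E;E))$ is \emph{dinatural} if it is
a wedge of $A\lto B$. This means that, for all $t\in\Rel^n(E,E')$,
\begin{equation}\label{eq:hex}
B(E;t)\,\alpha_E\,A(t^\circ;E)=B(t^\circ;E')\,\alpha_{E'}\,A(E';t).
\end{equation}
The family is \emph{increasing} if each $\alpha_E$ is increasing for
all signs on $E$. It is \emph{total} if each $\alpha_{|X|}$ is total
from $A(X^\perp;X)$ to $B(X^\perp;X)$.

\begin{lemma}\label{lem:comp}
Dinatural increasing families are closed under componentwise
composition.
\end{lemma}
\begin{proof}
Let $\alpha:A\to B$ and $\beta:B\to C$ be such families. Clearly
$\beta\alpha$ is increasing. Let $(a,b)\in\alpha_E$ and
$(b,c)\in\beta_E$. We find a link which contains $(a,c)$ and is
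contained in $\beta\alpha$.

Choose representatives of $a,b,c$ with disjoint sets of ports $P,Q,R$,
and let $e$ be their joint labelling. For another labelling $f$, in any
$n$-sorted set, write $a_f,b_f,c_f$ for the relabelled points. By
Lemma~\ref{lem:links}, there is a matching $g$ from the negative to the
positive ports of $(a,b)$ with two properties: $e$ is constant on its
edges, and $(a_f,b_f)\in\alpha$ whenever $f$ is constant on its edges.
There is a similar matching $h$ for $(b,c)$ and $\beta$.

A port in $Q$ has opposite polarities in $A\lto B$ and $B\lto C$. So it
has one incoming and one outgoing edge in the directed graph $g\cup h$.
This graph is therefore a disjoint union of cycles inside $Q$ and of
paths from the negative to the positive ports of $(a,c)$.

Suppose that there is a cycle. Let $f$ take the value $1$ on it and $0$
elsewhere, in the set $\Sigma$ signed by the identity. Then
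$(a_f,b_f)\in\alpha$ and $(b_f,c_f)\in\beta$. The points $a_f$ and $c_f$
have sign $0$ and $b_f$ does not. This is impossible since $\alpha$ and
$\beta$ are increasing.

So there are only paths. Their endpoints give a matching of $P\cup R$,
whose link contains $(a,c)$. Every labelling which is constant on this
matching extends to $Q$ along the paths. Hence that link is contained
in $\beta\alpha$.
\end{proof}

Let $\cV_n$ be the category of types in $n$ variables and of dinatural,
increasing, total families. It is locally small by
Lemma~\ref{lem:links}. On morphisms, substitution is
$\alpha[A]_E=\alpha_{A(E;E)}$. For a type $B$ in $n+1$ variables,
$\forall B$ is taken over the two arguments of the last variable.

\begin{lemma}\label{lem:seely}
Each $\cV_n$ is a Seely category, with componentwise structure, and
the first condition of Definition~\ref{def:second} holds. A signed
functor $F$ of arity $2n+k$ induces a strong functor
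$\cV_n^k\to\cV_n$, obtained by inserting types in its last $k$
arguments.
\end{lemma}

\begin{lemma}\label{lem:adj}
The operation $\forall$, with counit $\varepsilon$, satisfies the second
condition of Definition~\ref{def:second}.
\end{lemma}

\begin{theorem}\label{th:main}
The categories $\cV_n$ form a second-order Seely model with
$\cV_0=\Nuts$. With the functors induced by signed functors, each
$\cV_n$ is a Seely model of $\muLL$, whose least and greatest fixed
points are given by~\eqref{eq:enc}. For $n=0$ these functors are, up to
isomorphism, all the strong functors on $\Nuts$.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:seely} and~\ref{lem:adj} give the second-order model.
For $n=0$, all signs vanish and dinaturality is vacuous, so
$\cV_0=\Nuts$. The last assertion follows from
Proposition~\ref{prop:nuts}, since every analytic functor can be
signed.

The first condition of Definition~\ref{def:mu} follows from the closure
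properties of signed functors. (The dual of the functor induced by $F$
is induced by $F^*$, with its first two groups of $n$ arguments
exchanged.) The strengths agree because they agree in each component,
by Proposition~\ref{prop:nuts}.

For the second condition, let $F$ have arity $2n+k+1$. Fix $k$ types as
parameters and omit them from the notation. The families $\inn$ and
$\inn^{-1}$ are natural, total and sign-preserving, so they are
morphisms of $\cV_n$. Let $a\in\cV_n(F(A),A)$. By
Lemma~\ref{lem:trees}, the only possible algebra morphism $\mu F\to A$
is $(\fold_{a_E})_E$. It is total by the proof of
Theorem~\ref{th:all}. Since trees have finite height, it is the union
of the families
\[
h_0=\emptyset,\qquad h_{r+1}=a\,F(h_r)\,\inn^{-1}.
\]
Applying $F$ to~\eqref{eq:hex} shows that $F$ preserves dinatural
families, and it preserves increasing ones. By Lemma~\ref{lem:comp},
each $h_r$ is dinatural and increasing, hence so is their union. Thus
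$\mu F$ is initial in $\cV_n$, and dually $\nu F$ is final. Their
structure maps are strong in each component, hence strong. Finally,
Theorem~\ref{th:church} with $G(Y,X)=X$ identifies them
with~\eqref{eq:enc}.
\end{proof}

\begin{corollary}
Let $A$ be a closed formula of $\muLL$, and let $A^\bullet$ be obtained
by replacing all its fixed points by~\eqref{eq:enc}. The interpretation
of $A^\bullet$ in $\cV_0$ is isomorphic to the interpretation of $A$
in~\cite{EJ21}.
\end{corollary}
\begin{proof}
By induction on open formulas $A$, the type interpreting $A^\bullet$
ignores its negative arguments and is naturally isomorphic to the VNUTS
interpreting $A$. At a fixed point, both are parametrized initial
algebras, or final coalgebras, of isomorphic functors.
\end{proof}

\subsection{Examples of data-types}

\subsubsection{Units and booleans}
The types $\xi\lto\xi$ and $\xi^\perp\otimes\xi$ have the same web
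functor and a single link. It is correct in the first type and
incorrect in the second. We get $\forall\xi\,(\xi\lto\xi)\cong1$ and
$\forall\xi\,(\xi^\perp\otimes\xi)\cong0$. Theorem~\ref{th:church}, for
the constant functor $F=1\oplus1$, gives
$\forall\xi\,(\oc\xi\lto\oc\xi\lto\xi)\cong1\oplus1$.

\subsubsection{Integers}
The NUTS $\iota=\mu\zeta\,(1\oplus\zeta)$ has web $\mathbb N$, and its
total sets are the non-empty ones~\cite{EJ21}. Using the Seely iso, we
obtain
\[
\forall\xi\,(\oc\xi\lto\oc(\xi\lto\xi)\lto\xi)\cong\iota.
\]
So a proof of either formula, using quantifiers and fixed points
freely, denotes a non-empty set of integers.

The corresponding end has further links, in which a numeral is
accompanied by cycles of successors. Such a link yields $\emptyset$ on
the zero and successor of $\iota$, so its singleton is not total. The
end is therefore not isomorphic to $\iota$.

\subsubsection{Streams}
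Let $F(X)=1\with(\iota\otimes X)$. The web of
$\exists\xi\,(\oc(\xi\lto F(\xi))\otimes\xi)\cong\nu F$ is the set of
finite sequences of integers. A subset is total iff it contains all the
prefixes of some infinite sequence~\cite{EJ21}. In particular, no
information on the hidden type of states remains in the web. The type
$\forall\xi\,(\oc(F(\xi)\lto\xi)\lto\xi)\cong\mu F$ has the same web. It
has no total set, because there is a total algebra $F(0)\to0$.

\section{Conclusion and further work}

The totality model of $\muLL$ needs no condition on functors beyond
their strength. It is also the closed part of a second-order model in
which its fixed points are definable.

Theorem~\ref{th:church} is a typical consequence of parametricity, but
we have not established a relational parametricity principle at all
types. We have not treated quantification over type constructors
either. Theorem~\ref{th:normal} suggests letting such quantifiers range
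over species, which would require a notion of sign at higher kinds.

\section{Appendix}

\subsection{Proof of Theorem~\ref{th:normal}}
\begin{proof}
\emph{The expansion.}
For $k$-tuples $X,Y$, let $\langle X,Y\rangle$ be the cartesian product
of the objects $X_j\lto Y_j$. Its web consists of the pairs $(a,b)$ of
points of $X$ and $Y$ of the same sort. Dereliction, projection and
evaluation give a tuple of morphisms
\[
\ev:\oc\langle X,Y\rangle\otimes X\to Y,\qquad
\ev=\{(([(a,b)],a),b)\}.
\]
Put $\varphi=F(\ev)\,\theta_{\langle X,Y\rangle,X}$ and, for a multiset
$m$,
\[
\varphi(m)=\{(p,q)\mid((m,p),q)\in\varphi\}\subseteq|FX|\times|FY|.
\]
Let $f:\oc Z\otimes X\to Y$ have transpose
$h:\oc Z\to\langle X,Y\rangle$. The morphism $h^!=\oc h\,\dig$ relates
$\sum_in_i$ to $[(a_i,b_i)]_i$ when all $((n_i,a_i),b_i)$ are in $f$.
Hence $f=\ev\,(h^!\otimes X)$. By (S3) and naturality of $\theta$ in
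$Z$,
\begin{equation}\label{eq:A}
F(f)\,\theta_{Z,X}=\varphi\,(h^!\otimes FX).
\end{equation}
Taking $Z=\top$ and using (S1), we get, for every morphism $t:X\to Y$,
\begin{equation}\label{eq:B}
F(t)=\bigcup_{m\in\Mfin(t)}\varphi(m).
\end{equation}
Next take $Z=\langle Y,W\rangle\with\langle X,Y\rangle$ and, modulo
$\mathsf m^2$, take $f=\ev\,(\oc\langle Y,W\rangle\otimes\ev)$. This $f$
relates $(([(b,c)],[(a,b)]),a)$ to $c$. By (S2) and naturality of
$\theta$, the left side of~\eqref{eq:A} is
$\varphi\,(\oc\langle Y,W\rangle\otimes\varphi)$. Therefore
\begin{equation}\label{eq:C}
\varphi(m')\,\varphi(m)=\bigcup\varphi([(a_i,c_i)]_i),
\end{equation}
where the union ranges over the finite families $(a_i,b_i,c_i)_i$ with
$m=[(a_i,b_i)]_i$ and $m'=[(b_i,c_i)]_i$.

\emph{Extension to all relations.}
Given objects $X,Y$, use~\eqref{eq:B} to define $F(t)$ for an arbitrary
relation $t$ from $|X|$ to $|Y|$. This operation is monotone. It
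preserves identities by~\eqref{eq:B} and composition by~\eqref{eq:C}.

Two relations satisfy $\Id\subseteq r'r$ and $rr'\subseteq\Id$ iff $r$
is a function and $r'=r^\circ$. Hence, if $e$ is a function, then $F(e)$
is a function and $F(e^\circ)=F(e)^\circ$.

\emph{The species.}
For each finite $k$-sorted set $I$, choose a tuple of objects with web
$I$, again written $I$. Let $\delta_I=[(i,i)]_{i\in I}$. Since
$\varphi(\delta_I)\subseteq F(\Id)=\Id$, the relation
$\varphi(\delta_I)$ is the identity of a subset $S(I)$ of $|F(I)|$.

Let $e:I\to|X|$ and $e':I\to|Y|$. The only multiset over $e^\circ$ whose
second projection lists $I$ without repetition is $[(e_i,i)]_i$, and
symmetrically for $e'$. Two applications of~\eqref{eq:C} give
\begin{equation}\label{eq:D}
\begin{split}
\varphi([(e_i,e'_i)]_{i\in I})
&=F(e')\,\varphi(\delta_I)\,F(e^\circ)\\
&=\{(F(e)s,F(e')s)\mid s\in S(I)\}.
\end{split}
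\end{equation}
Taking for $e=e'$ a bijection $\sigma:I\to J$ shows that $F(\sigma)$
maps $S(I)$ onto $S(J)$. So $S$ is a species, and
$\kappa_X[s,e]=F(e)s$ is well defined.

\emph{Bijectivity.}
By~\eqref{eq:B} for $t=\Id$ and by~\eqref{eq:D}, $\kappa_X$ is
surjective. Suppose that $F(e)s=F(e')s'$, with $s\in S(I)$ and
$s'\in S(J)$. Then
\[
(s,s')\in\varphi(\delta_J)\,F(e'^\circ e)\,\varphi(\delta_I).
\]
By~\eqref{eq:C}, this relation is the union of the
$\varphi([(i,\sigma i)]_{i\in I})$ over the bijections $\sigma:I\to J$
with $e'\sigma=e$. By~\eqref{eq:D}, $s'=F(\sigma)s$ for one of them.
Hence $[s,e]=[s',e']$.

Finally, \eqref{eq:B} and~\eqref{eq:D} say that $\kappa$ turns $F(t)$
into~\eqref{eq:action}. Take $Y=\oc Z\otimes X$ and $f=\Id$
in~\eqref{eq:A}. Then $h^!$ relates $\sum_im_i$ to
$[(e_i,(m_i,e_i))]_i$, so~\eqref{eq:D} turns $\theta$
into~\eqref{eq:strength}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:links}}
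\begin{proof}
For $u=\ell(s)$, both sides of~\eqref{eq:wedge} are
$\{[s,e,e']\mid\forall i\ (e_i,e'_i)\in t\}$. So links are wedges.

Let $u$ be a wedge. For a function $e:I\to E$, \eqref{eq:wedge} says
that every $b\in H(I;E)$ satisfies
\begin{equation}\label{eq:W}
b\in H(I;e)\cdot u_I\iff H(e;E)(b)\in u_E.
\end{equation}
Taking $b=[s,\Id,e]$ with $s\in S(I;I)$, we obtain
\begin{equation}\label{eq:generic}
[s,\Id,\Id]\in u_I\iff\ell(s)\subseteq u.
\end{equation}

Now let $[s,e,f]\in u_E$, with $s\in S(I;J)$. Taking $b=[s,\Id,f]$
in~\eqref{eq:W} gives $g:J\to I$ such that $eg=f$ and
$[s,\Id,g]\in u_I$. Condition~\eqref{eq:wedge} is symmetric in the two
groups of arguments, as one sees by replacing $t$ with $t^\circ$. The
symmetric argument, applied to $[s,\Id,g]$, gives $h:I\to J$ such that
$gh=\Id$ and $[s,h,\Id]\in u_J$. The first argument, applied to this
last point, gives $g'$ such that $hg'=\Id$. So $h$ and $g$ are inverse
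bijections.

Put $s'=S(I;g)s$. Then $[s',\Id,\Id]=[s,\Id,g]\in u_I$ and
$[s',e,e]=[s,e,f]$. By~\eqref{eq:generic}, the given point lies on a
link contained in $u$. Thus $u$ is a union of links.

Let $s\in S(I;I)$ and $s'\in S(I';I')$, and suppose that
$[s,e,e]=[s',e',e']$ with $e$ injective. There are bijections
$\sigma,\sigma'$ with $s'=S(\sigma;\sigma')s$ and
$e'\sigma=e=e'\sigma'$. Then $e'$ is injective, so $\sigma=\sigma'$ and
$\ell(s)=\ell(s')$. With $e=\Id$, this shows that a link contained in a
union of links is one of them. Minimality, uniqueness and the criterion
for equality follow. Taking $e$ to be an injection into $\mathbb N$ in
each sort proves the last assertion.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:seely}}
\begin{proof}
\emph{Seely structure.}
A transformation which is natural in all $2n$ arguments restricts to a
dinatural family. In particular identities are morphisms, and $\cV_n$
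is a category by Lemma~\ref{lem:comp}.

A signed functor $F$ of arity $2n+k$ acts on families by
$F(\alpha)_E=F(E;E,\alpha_E)$. This action preserves increasing families
and total families. It preserves dinaturality, as one sees by applying
$F(t^\circ;t,-)$ to~\eqref{eq:hex}. So $F$ induces a functor. This
applies to $\otimes$, $\with$ and $\oc$.

The monoidal isos, the projections, dereliction, digging and the Seely
isos are natural and total, and they relate only points of equal sign.
Hence they are morphisms, and so are the inverses of the isos. A
pairing of morphisms is increasing and total, and~\eqref{eq:hex} can be
checked after the projections. The empty family is the only morphism to
$\top$.

Currying preserves and reflects the three properties of morphisms. For
dinaturality, the web functors of $(C\otimes A)\lto B$ and
$C\lto(A\lto B)$ agree up to associativity. For signs, this
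is~\eqref{eq:res}. For totality, it holds in $\Nuts$. Moreover
$A\lto\bot\cong A^\perp$ and $A^{\perp\perp}=A$. All the required
equations hold componentwise in $\Rel$.

\emph{Strengths.}
In each component, take the canonical strength of the analytic functor
$F(X^\perp;X,-)$. It relates $(\sum_im_i,[s,d,e])$ to
$[s,d,(m_i,e_i)_i]$. It is total and satisfies (S1)--(S3). It is natural
in all arguments, including those labelled by $d$, and hence dinatural.
It is increasing because, writing $c_i$ for the sign of $m_i$,
\[
\bigl(\textstyle\bigotimes_ic_i\bigr)\otimes\omega_s(w,x)
\le\omega_s(w,(c_i\otimes x_i)_i).
\]
Indeed, suppose that the left side is at least $0$ and the right side
at most $0$. Then all $c_i\ge0$ and $\omega_s(w,x)\ge0$, so the right
side is $0$ by monotonicity. This forces $w$, $c$ and $x$ to vanish,
and the left side is $0$ as well.

\emph{Substitution.}
The values and signs of $B[A]$ are those of $B$ at the values and signs
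of $A$. So substitution preserves total families and increasing
families. For dinaturality, let $u$ be a wedge of $H$. We must show
that $(u_{A(E;E)})_E$ is a wedge of
\[
(E;E')\mapsto H(A(E';E);A(E;E')).
\]
Given $t$ from $E$ to $E'$, put $C=A(E';E)$. Applying~\eqref{eq:wedge}
for $u$ to the relation $A(t^\circ;E)$ from $C$ to $A(E;E)$ gives
\[
H(A(t;E);A(E;t))\cdot u_{A(E;E)}=H(C;A(t^\circ;t))\cdot u_C.
\]
Applying it to the relation $A(E';t)$ from $C$ to $A(E';E')$ gives the
same expression for
\[
H(A(E';t^\circ);A(t^\circ;E'))\cdot u_{A(E';E')}.
\]
This is the required equality. The substitution laws and the strict
preservation of the Seely structure follow from associativity of
composition and from $(F\circ G)^*=F^*\circ G^*$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:adj}}
\begin{proof}
The family $\varepsilon:\forall B\to B$ is natural in the arguments of
the first $n$ variables and a wedge in the last variable, so it is
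dinatural. It is increasing by the definition of the sign of a link,
and total by~\eqref{eq:total}.

Let $A$ be a type in $n$ variables, and let $\alpha:A\to B$ be a
morphism of $\cV_{n+1}$. For fixed $D$ and $a\in A(D;D)$, the family
$(\alpha_{D,E}\cdot\{a\})_E$ is a wedge in the last variable. By
Lemma~\ref{lem:links}, there is a unique relation $\bar\alpha_D$ from
$A(D;D)$ to the set of links such that
$\varepsilon_E\,\bar\alpha_D=\alpha_{D,E}$ for all $E$.

Let $(a,\ell)\in\bar\alpha_D$ and let $v$ be signs on $D$. The relation
$\alpha_{D,\Sigma}$ is increasing and contains $\{a\}\times\ell_\Sigma$.
So the sign of $a$ is at most the sign of $\ell$. For $v=0$, the former
is $0$ and the latter is at most $0$. Thus $\ell$ is correct, and
$\bar\alpha$ is an increasing family $A\to\forall B$.

It is total by~\eqref{eq:total}. To check~\eqref{eq:hex} for
$\bar\alpha$ and $t$, compose both sides with the jointly monic
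$\varepsilon_E$. By naturality of $\varepsilon$, the result
is~\eqref{eq:hex} for $\alpha$ and $(t,\Id_E)$. This proves the
adjunction.

For substitution, let $F$ be signed of arity $k+2$, let $G$ be a
$k$-tuple of signed functors, and put
$F'(Y,X^-,X^+)=F(G(Y),X^-,X^+)$. The links of $F'$ over $D$ and those of
$F$ over $G(D)$ are the minimal non-empty wedges of the same functor.
The sign of such a link for $F'$ and $v$ is its sign for $F$ and $v_G$.
Since $v_G=0$ when $v=0$, the correct links are the same, and so are
the relations $\varepsilon$. These relations determine totality,
by~\eqref{eq:total}. They also determine the action on morphisms, being
natural and jointly monic. Hence $\forall F'=(\forall F)\circ G$, with
the same counit. Taking $G=(A^\perp;A)$ concludes the proof.
\end{proof}

\end{document}
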